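\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\YDM}{\Y_{\mathrm{DM}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title{Uniformization of Artin curves with finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

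\begin{abstract}
Behrend and Noohi proved that the compact simply connected Deligne-Mumford
curves are the weighted projective lines. We study the same question in
characteristic $p$, allowing both the stabilizers and the covering groups to be
finite group schemes. The simply connected tame curves are the weighted
projective lines and one further family, almost all of whose members have
negative Euler characteristic. For arbitrary stabilizers at the special points,
we reduce the classification to a question about \'etale covers, and we show that
the only other obstruction to uniformization is a teardrop.
\end{abstract}

\maketitle

\section{Introduction}

This paper carries the uniformization theory of stacky curves beyond
Deligne-Mumford stacks.

Over the complex numbers the theory is due to Behrend and Noohi \cite{BN}. The
simply connected Deligne-Mumford curves are $\mathbb{H}$, $\mathbb{C}$ and the
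weighted projective lines $\PP(m,n)$. A curve is the quotient of a Riemann surface
by a finite group unless it is covered by some $\PP(m,n)\neq\Pone$.

Now let $k$ be an algebraically closed field of characteristic $p>0$. The stack
$\PP(m,n)$ is not Deligne-Mumford when $p$ divides $mn$. We therefore consider
{\em Artin curves}, that is, smooth separated curves whose stabilizers are finite
group schemes. Such a curve is {\em tame} if its stabilizers are linearly
reductive \cite{AOV}, as they are for every $\PP(m,n)$. Since \'etale covers do not
see infinitesimal stabilizers, we follow Nori \cite{No} and use torsors under
finite $k$-group schemes. A curve is {\em simply connected} if all such torsors are
trivial. It is {\em uniformizable} if one of them is a scheme, so that the curve is
the quotient of a scheme by a finite group scheme. In characteristic zero these
definitions give back the algebraic part of \cite{BN}.

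In characteristic $p$ the list of simply connected curves grows. Let $a,b\geq2$ be
coprime and prime to $p$, let $q>1$ be a power of $p$, and let $d\geq1$. Put
$$\B(a,b,q;d)=\big[\big(\{x_1^a+x_2^b+x_3^q=0\}-\{0\}\big)/\Gm\big],$$
where $\Gm$ acts with weights $(dbq,daq,dab)$.

\begin{thm}\label{T:tame}
A tame Artin curve over $k$ is simply connected if and only if it is isomorphic to
some $\PP(m,n)$ with $m,n\geq1$, or to some $\B(a,b,q;d)$.
\end{thm}

The curve $\B(a,b,q;1)$ is $\Pone$ with three stacky points of orders $a,b,q$. Its
Euler characteristic $\frac1a+\frac1b+\frac1q-1$ is negative unless
$\{a,b,q\}=\{2,3,5\}$. For example, the $(2,3,7)$ orbifold is simply connected in
characteristics $2$, $3$ and $7$.

We next drop tameness at the special points. Every Artin curve $\X$ is a gerbe
over an {\em orbifold} $\Y$, meaning an Artin curve with trivial generic
stabilizer. We assume only that the band of this gerbe is linearly reductive. This
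includes all tame curves and all orbifolds. For large $j$, normalizing $\Y$ in the
field of $p^j$-th roots of its rational functions produces a Deligne-Mumford
orbifold $\YDM$ with the same \'etale covers.

\begin{thm}\label{T:sc}
Let $\X$ be an Artin curve with linearly reductive band. Then $\X$ is simply
connected if and only if the following conditions hold:
\begin{itemize}
\item[$\mathbf{i.}$] the coarse space is $\Pone$, and the \'etale fundamental group
of $\YDM$ is trivial;
\item[$\mathbf{ii.}$] at most one stabilizer of $\Y$ has order divisible by $p$, and
if there is one, placed at $t=\infty$, then the $\alpha_p$-torsor $\tau^p=t$ does not
extend to $\Y$;
\item[$\mathbf{iii.}$] for some $d\geq1$, $\X$ is the gerbe of $d$-th roots of a
generator of $\Pic\Y$.
\end{itemize}
\end{thm}

A {\em teardrop} in $\X$ is a representable morphism $\PP(1,\ell)\to\X$ with
$\ell\geq2$.

\begin{thm}\label{T:unif}
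Let $\X$ be an Artin curve with linearly reductive band. Then $\X$ is uniformizable
if and only if it contains no teardrop and $\YDM$ has a finite \'etale cover by a
scheme. If no stabilizer of $\X$ has a $k$-point of order $p$, in particular if $\X$
is tame, then $\X$ is uniformizable if and only if it contains no teardrop.
\end{thm}

For root stacks the answer is numerical. Call a list of positive integers
{\em bad} if, after the $1$'s are deleted, it consists of one number or of two
different numbers.

\begin{cor}\label{C:root}
The root stack of a smooth curve $C$ with orders $e_1,\dots,e_r$ fails to be
uniformizable exactly when $C=\Pone$ and the list $\big(e_i/\gcd(e_i,p^j)\big)_i$ is bad
for some $j\geq0$.
\end{cor}

Thus $\Pone$ with orders $(p,\dots,p,p^2)$ is never uniformizable, however many points
there are, while $\Pone$ with orders $(p,\dots,p,p^2,p^2)$ always is.

The closest earlier results are the following. Algebraic versions of the theorem
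of Behrend and Noohi appear in \cite[Lemma 3.6]{Sa} and \cite[Theorem 5.7]{GK}; only
weighted projective lines occur there. Kumar and Parameswaran \cite{KP} decide
uniformizability for tame and for purely wild Deligne-Mumford orbifolds, and we
use their results. Nori's theory was extended to stacks in \cite{BV}. Biswas and
Borne \cite{BB} express uniformizability of tame stacks through the existence of
enough essentially finite bundles. Our task is to decide when such bundles exist.
The main construction combines an argument of Sun \cite{Su} with a version of
Faltings' cohomological criterion for semistability \cite{Fa}.

Two limitations should be noted. When the prime-to-$p$ parts of the orders form a
bad list on $\Pone$ and $\YDM$ is wild, we do not make the conditions on $\YDM$ more
explicit. Also, the hypothesis on the band cannot be removed (Remark \ref{R:band}).

Section \ref{S:NT} fixes conventions, and Section \ref{S:facts} collects
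preliminary facts. Section \ref{S:tower} constructs the tower of orbifolds leading
from $\Y$ to $\YDM$. Theorems \ref{T:tame} and \ref{T:sc} are proved in Section
\ref{S:sc}. Section \ref{S:orb} treats the hardest case of Theorem \ref{T:unif}, that
of infinitesimal stabilizers over $\Pone$, and Section \ref{S:general} completes the
proof.

\section{Notation and conventions}\label{S:NT}

An {\em Artin curve} is a connected smooth algebraic stack $\X$ of finite type and
dimension one over $k$, with finite diagonal. Its coarse space \cite{KM} is a smooth
curve $C$, whose function field we denote by $K$. The stabilizer of a $k$-point $x$ is
$G_x$. The {\em order} $|G|$ of a finite group scheme is $\dim_k\OO(G)$. A vector bundle
is {\em faithful} if every $G_x$ acts faithfully on the fiber at $x$. We write $F$ for
the absolute Frobenius.

An Artin curve has no closed substack of codimension two. Hence torsion-free
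coherent sheaves on it are locally free. For the same reason, a normal connected
stack that is finite and surjective over it is again an Artin curve.

The closure $H$ of the generic fiber of the inertia stack is a finite flat group
scheme over $\X$, which we call the {\em band}. It is linearly reductive if all its
fibers are. Rigidifying along $H$ \cite[Appendix A]{AOV} makes $\X$ a gerbe over an
orbifold $\Y$. If $\X$ is tame, so is $\Y$. A connected finite \'etale cover of $\X$ is a
gerbe over a finite \'etale cover of $\Y$.

On an orbifold, the residual gerbe $BG_x$ is a Cartier divisor, also denoted $x$, and
every line bundle has the form $\OO(\sum a_xx)$. If a power $L^N$ of a line bundle
descends to a proper $C$, we put $\deg L=\frac1N\deg_C L^N$. Slopes $\mu$ and
semistability refer to this degree.

\section{Preliminary facts}\label{S:facts}

\subsection{Essentially finite bundles}

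A vector bundle is {\em essentially finite} if it is associated with a torsor under
a finite $k$-group scheme $\Gamma$ and a representation of $\Gamma$. Line bundles of
finite order are examples.

A $\Gamma$-torsor is a scheme exactly when all the maps $G_x\to\Gamma$ are injective. So
$\X$ is uniformizable if and only if it carries a faithful essentially finite
bundle. If a finite \'etale cover of $\X$ of degree $n$ is uniformized by a
$\Gamma$-torsor, then $\X$ is uniformized by the induced torsor under
$\Gamma^n\rtimes S_n$. The next lemma is standard for schemes; compare \cite{No,LS}.

\begin{lem}\label{L:ef}
Let $\X$ be a proper Artin curve.
\begin{itemize}
\item[$\mathbf{i.}$] A bundle $E$ is essentially finite if and only if some $F^{j*}E$
becomes trivial on a finite \'etale cover.
\item[$\mathbf{ii.}$] Essentially finite bundles are closed under tensor products,
duals, direct summands and extensions.
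\item[$\mathbf{iii.}$] $\X$ is simply connected if and only if all essentially finite
bundles on it are trivial.
\end{itemize}
\end{lem}

\begin{proof}
($\mathbf{i}$) The bundle $F^{j*}E$ arises from $E$ by extension of the structure group
along the $j$-th Frobenius isogeny of $\GL_r$. For large $j$ this isogeny kills the
image of $\Gamma^0$, which gives one implication. Conversely, global functions on a
connected Galois cover are constant, so the structure group of $F^{j*}E$ reduces to a
finite subgroup of $\GL_r(k)$. That of $E$ reduces to the preimage of this subgroup.

($\mathbf{ii}$) By ($\mathbf{i}$), only extensions of trivial bundles need attention. The
finite-dimensional space $H^1(\X,\OO)$ is the sum of a part killed by a power of $F$ and
a part spanned by $F$-fixed classes. Fixed classes die on Artin-Schreier covers.

($\mathbf{iii}$) If the bundle of functions on a torsor is trivial, the torsor is the
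product of $\X$ with a finite $k$-scheme, and so has a section. The converse is clear.
\end{proof}

\subsection{Gerbes with linearly reductive band}

We say that the band is {\em split} if $H\cong D\times\X$ for a finite diagonalizable
$k$-group scheme $D$. If $\Pic\Y=\mathbb{Z}\cdot\OO(1)$, we write $\Y[d]$ for the gerbe of
$d$-th roots of $\OO(1)$. Its Picard group is $\mathbb{Z}$. For coprime $m,n$ we have
$\PP(m,n)[d]=\PP(dm,dn)$.

\begin{lem}\label{L:gerbe}
Let $\X$ have linearly reductive band.
\begin{itemize}
\item[$\mathbf{i.}$] Some connected finite \'etale cover of $\X$ has split band.
\item[$\mathbf{ii.}$] If the band is split, the sequence
$0\to\Pic\Y\to\Pic\X\to D^\vee\to0$ is exact.
\item[$\mathbf{iii.}$] If moreover $\Pic\Y\cong\mathbb{Z}$, there is a representable
morphism $\Y[d]\to\X$ over $\Y$ for some $d\geq1$. It is an isomorphism if $\Pic\X$ is
torsion-free.
\end{itemize}
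\end{lem}

\begin{proof}
($\mathbf{i}$) By \cite[\S2]{AOV}, $H^0$ is of multiplicative type and $H/H^0$ is \'etale of
order prime to $p$. Choose a cover $\X'$ on which $H/H^0$ and the Cartier dual of $H^0$
are constant. The inertia of $\X'$ then acts trivially on both by conjugation. So the
band $H'\supset H^0$ of $\X'$ is a central extension of a constant abelian group by
$H^0$. The orders are coprime, so $H'$ is their product.

($\mathbf{ii}$) The last map records the character by which $D$ acts, and its kernel is
$\Pic\Y$. By Tsen's theorem the gerbe is neutral over $K$, so every character occurs
there. Extend the corresponding line bundle to a coherent sheaf and divide by the
torsion.

($\mathbf{iii}$) Let $T$ be the diagonalizable group with character group $\Pic\X$. By
($\mathbf{ii}$) it is an extension of $\Gm$ by $D$. Choosing line bundles that generate the
cyclic factors of $\Pic\X$, and trivializing the appropriate powers, gives a $T$-torsor
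on $\X$. The resulting map $\X\to\Y\times_{B\Gm}BT$ is a morphism of $D$-gerbes, hence an
isomorphism. Now restrict to the subgroup $\Gm\subset T$ dual to the torsion-free
quotient of $\Pic\X$.
\end{proof}

\begin{cor}\label{C:lift}
Let $\X$ have linearly reductive band. If $\Y$ contains a non-constant teardrop, then
$\X$ contains a teardrop.
\end{cor}

\begin{proof}
Pull $\X$ back to $\PP(1,\ell)$, which has no nontrivial \'etale covers. Lemma
\ref{L:gerbe} gives a representable morphism $\PP(d,d\ell)\to\X$. Every
$\PP(m,n)\neq\Pone$ contains a teardrop: if $n\geq2$, take
$(u,v)\mapsto(u^m,v)$ from $\PP(1,n)$.
\end{proof}

\subsection{Stacky discs}

Let $x$ be a point of an orbifold $\Y$. Let $R=k[[z]]$ be the completed local ring of $C$
at $x$, and put $\D=\Y\times_C\Spec R$ and $G=G_x$. Let $\mm$ be the ideal of $BG$, and let
$\chi$ be the character by which $G$ acts on $\mm/\mm^2$.

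\begin{lem}\label{L:disc}
\begin{itemize}
\item[$\mathbf{i.}$] $z\OO=\mm^e$, where $e=|G|$.
\item[$\mathbf{ii.}$] $\D$ has a faithful vector bundle, and $\ker\chi$ is unipotent. If
$\chi$ is faithful, for instance if $G$ is linearly reductive, then $\Y$ is the $e$-th root
stack of $C$ near $x$.
\item[$\mathbf{iii.}$] There is a finite \'etale cover $\D'\to\D$ with stabilizer $G^0$.
Every vector bundle on $\D'$ is trivialized by a power of $F$.
\end{itemize}
\end{lem}

\begin{proof}
Take a quasi-finite flat presentation of $\D$. As $R$ is henselian, it has a component
$T$ that is finite over $R$. Then $h\colon T\to\D$ is finite, flat and surjective, say of
degree $\delta$.

($\mathbf{i}$) The scheme $T$ has degree $\delta$ over $R$, so $\OO_T/z$ has length $\delta$. The
fiber $T\times_\D\Spec k$ has length $\delta$ and is a $G$-torsor over $\Spec\OO_T/\mm\OO_T$.
So $\OO_T/\mm\OO_T$ has length $\delta/|G|$.

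($\mathbf{ii}$) The bundle $h_*\OO_T$ is faithful, because $G$ acts freely on that fiber.
Saturating a flag at the generic point filters it by line bundles, and these are
powers of $\mm$. So $\ker\chi$ is unipotent. If $\chi$ is faithful, the morphism to the
root stack given by ($\mathbf{i}$) is representable, finite and birational. Hence it is an
isomorphism.

($\mathbf{iii}$) The fiber powers of $T$ over $\D$ are finite over $R$, so finite \'etale
covers of $BG$ extend uniquely to $\D$. Let $\D'$ extend $BG^0\to BG$.

The map $\OO\to h_*\OO_T$ splits at the generic point. Hence multiplication by some
$z^c$ on $\OO$ factors through $h_*\OO_T$. Since $T\times_\D\D'$ is affine, $z^c$ kills
$H^1(\D',M)$ for {\em every} quasi-coherent $M$.

Let $E$ be a bundle on $\D'$. As $G^0$ is infinitesimal, after a Frobenius pull-back we
may assume that $E$ is trivial modulo $\mm$. Then $M=F^{j*}E$ is trivial modulo
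$\mm^{p^j}$, hence modulo $z^{c+1}$ for large $j$. The map $H^1(z^{c+1}M)\to H^1(zM)$ is
zero, so the resulting basis of $M/zM$ lifts to a basis of $M$.
\end{proof}

\subsection{Deligne-Mumford orbifolds}

Kumar and Parameswaran \cite[\S2]{KP} prove, in the language of branch data, that a
proper Deligne-Mumford orbifold has a finite \'etale cover by a scheme in two cases.
The first is when all stabilizers are $p$-groups. The second is when all orders are
prime to $p$, unless $C=\Pone$ and the orders form a bad list
\cite[Theorem 2.36]{KP}.

\begin{lem}\label{L:DM}
Let $\Y$ be a Deligne-Mumford orbifold, and let $m_x$ be the prime-to-$p$ part of
$|G_x|$.
\begin{itemize}
\item[$\mathbf{i.}$] Unless $C=\Pone$ and $(m_x)$ is bad, $\Y$ has a finite \'etale cover by
a scheme.
\item[$\mathbf{ii.}$] If $\Y$ is tame and $C=\Pone$, its \'etale fundamental group is trivial
if and only if it has at most two stacky points, of coprime orders.
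\end{itemize}
\end{lem}

\begin{proof}
($\mathbf{i}$) If $C$ is affine, compactify it, making a new point stacky if necessary so
that the list is not bad. The root stack with orders $m_x$ has a finite \'etale cover by
a scheme. Its pull-back to $\Y$ has $p$-groups as stabilizers, by Lemma
\ref{L:disc}($\mathbf{ii}$), so the first case applies to it.

($\mathbf{ii}$) With three or more stacky points, use ($\mathbf{i}$). With orders $m,n\geq1$,
the group is cyclic of order $\gcd(m,n)$, since tame covers of $\Gm$ are Kummer covers.
\end{proof}

\section{Interlude: the Frobenius tower of an orbifold}\label{S:tower}

Let $\Y$ be an orbifold. Put $\Y_j=\Spec_\Y(F^j_*\OO_\Y)$, so that $F^j$ factors as
$$\Y\xrightarrow{\ c_j\ }\Y_j\xrightarrow{\ \rho_j\ }\Y,\qquad c_{j*}\OO=\OO.$$
On a smooth affine chart $T\to\Y$, the algebra $F^j_*\OO_\Y$ is the ring of functions on
the normal stack $T\times_{\Y,F^j}\Y$, and it embeds in $\OO_T^{1/p^j}$. Hence $\Y_j$ is the
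normalization of $\Y$ in $K^{1/p^j}$. It is an orbifold, and $(\Y_j)_1=\Y_{j+1}$. The
construction commutes with \'etale base change and with completion.

The map $\rho_j$ is a representable universal homeomorphism, finite and flat of degree
$p^j$. So $\Y_j$ and $\Y$ have the same finite \'etale covers, and their stabilizers have
the same $k$-points. The map $c_j$ is birational. It is only semilinear over $k$, but it
preserves degrees.

\begin{lem}\label{L:stop}
For large $j$, the orbifold $\Y_j$ is Deligne-Mumford. It is then a scheme if the
stabilizers of $\Y$ are infinitesimal.
\end{lem}

\begin{proof}
Let $E$ be a faithful bundle on the cover $\D'$ of Lemma \ref{L:disc}. For large $j$, the
bundle $\rho_j^*E=c_{j*}F^{j*}E$ is trivial. It is also faithful, as $\rho_j$ is
representable. So $\D'_j$ has trivial stabilizers.
\end{proof}

We write $\YDM$ for any such $\Y_j$.

Now put $\rho=\rho_1$ and $\Omega=\Omega_{\Y_1/\Y}$. Let $A$ be the local ring of a smooth
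chart of $\Y$ at a generic point of the preimage of $x$. It is a discrete valuation
ring; let $u$ be a uniformizer. The corresponding ring $A_1$ for $\Y_1$ is a finite,
purely inseparable extension of degree $p$. Thus $A_1=A[w]$ with $w^p\in A$, where $w$ is
a uniformizer or lifts a generator of the residue extension. It follows that
$\Omega$ is a line bundle and that $\ker(d\colon A_1\to\Omega)=A$. Moreover, if $I$ is the
ideal of the diagonal in $\Y_1\times_\Y\Y_1$, then $I^p=0$ and $I^i/I^{i+1}=\Omega^i$ for
$i<p$.

Rational sections of $\Omega$ are rational $1$-forms on the coarse space of $\Y_1$. This
curve has the local parameter $s=z^{1/p}$ at $x$, and $ds$ is a regular section of
$\Omega$ there.

\begin{lem}\label{L:poles}
Let $e=|G_x|$.
\begin{itemize}
\item[$\mathbf{i.}$] If $\chi$ is faithful, $\Y_1$ is a root stack of order $e/\gcd(e,p)$ at
$x$. The form $ds/s$ generates $\Omega$ at $x$ if $p\mid e$, and is not regular if
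$p\nmid e$.
\item[$\mathbf{ii.}$] If $e=p$, $\chi$ is trivial and $\Y_1$ is a scheme, then $ds/s^2$ is
regular at $x$.
\item[$\mathbf{iii.}$] If $\Y$ is proper, then
$\deg\Omega_{\Y_1/\Y}\geq\deg\Omega_{\Y_2/\Y_1}$.
\end{itemize}
\end{lem}

\begin{proof}
($\mathbf{i}$) If $p\nmid e$, use the chart $z=u^e$. Then $w=u^{1/p}$ and $ds/s=e\,dw/w$. If
$p\mid e$, use the chart $z=u^e\varepsilon$, where $\varepsilon$ is a coordinate on $\Gm$.
Then $w=\varepsilon^{1/p}$ is a unit, $s=u^{e/p}w$, and $ds/s=dw/w$.

($\mathbf{ii}$) Since $\mm/\mm^2$ has an invariant generator, we can choose $u$ so that
$z=u^p\varepsilon$ with $\varepsilon\equiv1\pmod u$. As $\Y_1$ is a scheme,
$s=u\varepsilon^{1/p}$ is a uniformizer of $A_1$, and so is $u$. Thus
$\varepsilon^{1/p}=1+uv$ with $v\in A_1$, and
$ds/s=u\varepsilon^{-1/p}\,dv\in s\Omega$.

($\mathbf{iii}$) Let $\Y_1\xrightarrow{c'}\Y_2\xrightarrow{\rho'}\Y_1$ be the factorization of the
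Frobenius of $\Y_1$. Then $\rho'c'=c_1\rho$, because both maps lift $F\rho$ and they agree
generically. This gives a map $c'^*\Omega_{\Y_2/\Y_1}\to\Omega_{\Y_1/\Y}$. It is nonzero,
since $c_1$ and $c'$ are birational.
\end{proof}

\section{Classification of simply connected curves}\label{S:sc}

\begin{prop}\label{P:sc}
Let $\Y$ be an orbifold satisfying condition ($\mathbf{i}$) of Theorem \ref{T:sc}. The
following are equivalent:
\begin{itemize}
\item[$\mathbf{a.}$] $\Y$ is simply connected;
\item[$\mathbf{b.}$] $\Y$ satisfies condition ($\mathbf{ii}$) of Theorem \ref{T:sc};
\item[$\mathbf{c.}$] $H^0(\Y_1,\Omega)=0$.
\end{itemize}
\end{prop}

\begin{proof}
($\mathbf{a}$)$\Rightarrow$($\mathbf{b}$). If $p$ divides the orders $e,e'$ at two points
$x,x'$, then $\OO(\frac epx-\frac{e'}px')$ has order $p$. An extension of $\tau^p=t$ would be
a nontrivial torsor.

($\mathbf{b}$)$\Rightarrow$($\mathbf{c}$). Put $\tau=t^{1/p}$. By Lemma \ref{L:poles}($\mathbf{i}$), a
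section of $\Omega$ is a form with no pole at any point of order prime to $p$. If a
nonzero section exists, there is thus a point $\infty$ of order divisible by $p$, and
the section is $f(\tau)\,d\tau$ for a polynomial $f$. As $1/f$ is regular at $\infty$,
$d\tau$ is a global section too.

Locally write $\tau=\sum_{i<p}a_iw^i$ with $a_i\in\Frac A$. Regularity of $d\tau$ means that
$a_i\in A$ for $i\geq1$. So $\tau\otimes1-1\otimes\tau$ is a regular function on
$\Y_1\times_\Y\Y_1$. It is a cocycle with values in $\alpha_p$, and it defines an extension
of the torsor $\tau^p=t$. This contradicts ($\mathbf{b}$).

($\mathbf{c}$)$\Rightarrow$($\mathbf{a}$). By Lemma \ref{L:ef} it suffices to show that a bundle
$E$ is trivial if $F^*E$ is. In that case $\rho^*E=c_{1*}F^*E$ is trivial. The canonical
connection $\rho^*E\to\rho^*E\otimes\Omega$ has kernel $E$. By ($\mathbf{c}$) it kills a global
basis of $\rho^*E$, and this basis descends to $E$.
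\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sc}]
Suppose $\X$ is simply connected. Then so are $\Y$ and $C$, since sections of affine
morphisms descend along $\X\to\Y\to C$. Affine curves have Artin-Schreier covers, so
$C=\Pone$. Conditions ($\mathbf{i}$) and ($\mathbf{ii}$) follow from Proposition \ref{P:sc}. The
group $\Pic\Y$ is finitely generated of rank one and torsion-free, so it is
$\mathbb{Z}$. The band is split by Lemma \ref{L:gerbe}($\mathbf{i}$), and $\Pic\X$ is
torsion-free. So $\X\cong\Y[d]$ by Lemma \ref{L:gerbe}($\mathbf{iii}$).

Conversely, assume the three conditions. Then $\Y$ is simply connected. Let $E$ be an
essentially finite bundle on $\X=\Y[d]$. Passing to a direct summand, we may assume that
$\mu_d$ acts on it through a single character. Then $\End E$ descends to $\Y$. It is
essentially finite there by Lemma \ref{L:ef}($\mathbf{i}$), hence trivial. So the global
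endomorphisms of $E$ form a full matrix algebra, and $E\cong L^{\oplus r}$ for a line
bundle $L$. We have $\deg L=0$ and $\Pic\X=\mathbb{Z}$, so $E$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tame}]
By Lemma \ref{L:disc}, a tame orbifold $\Y$ is a root stack. By Lemma
\ref{L:poles}($\mathbf{i}$), the orders of $\YDM$ are the prime-to-$p$ parts of those of $\Y$.
If $C=\Pone$ and at most one order is divisible by $p$, a section of $\Omega$ is a form
with at most one simple pole, so it vanishes.

Proposition \ref{P:sc} and Lemma \ref{L:DM} now show that $\Y$ is simply connected exactly
when $C=\Pone$, the orders are pairwise coprime, and at most two of them are not powers
of $p$. Either there are at most two stacky points, and $\Y=\PP(m,n)$ with $m,n$ coprime,
or there are three, with orders $a,b,q$ as in the introduction.

The surface $x_1^a+x_2^b+x_3^q=0$ is smooth away from the origin. The map
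$(x_1^a:x_2^b)$ identifies the coarse space of $\B(a,b,q;1)$ with $\Pone$, and the
stabilizers at $x_1=0$, $x_2=0$, $x_3=0$ are $\mu_a$, $\mu_b$, $\mu_q$. So in the second case
$\Y=\B(a,b,q;1)$. Its tautological bundle has degree $1/abq$ and generates $\Pic\Y$.

In both cases, passing to $\Y[d]$ multiplies the weights by $d$. Theorem \ref{T:sc}
finishes the proof.
\end{proof}

\begin{rem}
There are simply connected orbifolds that are neither tame nor Deligne-Mumford. Let
$n\geq2$ be prime to $p$, and let $\alpha_p\rtimes\mu_n$ act on $\Pone$ by affine
transformations of a coordinate $v$. Remove the stacky structure at $v=0$ from the
quotient. Then $\YDM=\PP(1,n)$ and $\tau=v^n$. The form $dv$ generates $\Omega$ at $\infty$, so
$d\tau$ is not regular there, and $H^0(\Y_1,\Omega)=0$.
\end{rem}

\section{Uniformization: the case of an orbifold over the projective line}\label{S:orb}

In this section $\Y$ is an orbifold with $C=\Pone$ and infinitesimal stabilizers. Let $j$
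be the least integer for which $Z=\Y_j$ is a scheme. Put $\pi=\rho_j$ and $q=p^j$. Then
$Z\cong\Pone$. For any line bundle $M$ on $Z$, the bundle $\pi_*M$ has rank $q$. It is
faithful, because stabilizers act freely on the fibers of $\pi$.

\begin{prop}\label{P:key}
Either $j\geq1$ and $\Y_{j-1}\cong\PP(1,p)$, or for every integer $d$ there is a nonzero
faithful bundle $E$ on $\Y$ with $\pi^*E\cong\OO(d)^{\oplus r}$.
\end{prop}

The case $j=0$ is trivial. We assume from now on that $j\geq1$ and
$\Y_{j-1}\not\cong\PP(1,p)$. The proof has two steps.

\subsection{Semistability of direct images}

\begin{lem}\label{L:sun}
For every line bundle $M$ on $Z$, the bundle $\pi_*M$ is semistable.
\end{lem}

\begin{proof}
The orbifold $\Y_{j-1}$ has at least one stacky point. Each of them has order $p$, by
Lemma \ref{L:disc}($\mathbf{i}$) and the equation $z=s^p$. So at each of them $\chi$ is faithful
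or trivial. By Lemma \ref{L:poles}, $\Omega_{Z/\Y_{j-1}}$ allows a simple pole in the first
case and a double pole in the second. Its degree is therefore nonnegative, unless
there is a single stacky point and $\chi$ is faithful there. That would mean
$\Y_{j-1}\cong\PP(1,p)$. By Lemma \ref{L:poles}($\mathbf{iii}$), we conclude that
$\deg\Omega_{\Y_{i+1}/\Y_i}\geq0$ for all $i<j$.

It remains to show that $\rho_*$ preserves semistability when $\deg\Omega\geq0$. Here we
follow Sun \cite{Su}. Let $V$ be semistable on $\Y_1$. The powers of $I$ filter
$\rho^*\rho_*V$ with quotients $V\otimes\Omega^i$, for $0\leq i<p$. Let $W'\subset\rho_*V$ be a
nonzero subbundle. The induced quotients of $\rho^*W'$ are subsheaves of
$V\otimes\Omega^i$, of ranks $r_i$ say. At the generic point, the canonical connection
preserves $\rho^*W'$. It also induces isomorphisms from the $i$-th graded piece of
$\rho^*\rho_*V$ to the $(i-1)$-st, for $1\leq i<p$. Hence $r_0\geq r_1\geq\dots\geq r_{p-1}$, and
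$$\mu(\rho^*W')\leq\mu(V)+\frac{\sum ir_i}{\sum r_i}\deg\Omega
\leq\mu(V)+\frac{p-1}2\deg\Omega=\mu(\rho^*\rho_*V).\qedhere$$
\end{proof}

\subsection{Bundles without cohomology}

We need a fact from linear algebra, valid in every characteristic. It combines King's
criterion \cite{Ki} with the theorem of Derksen and Weyman that semi-invariants of
quivers are spanned by determinants \cite{DW}.

\begin{thm}\label{T:king}
Let $U,V_1,\dots,V_m$ be nonzero finite-dimensional vector spaces, and let
$B_i\subset\Hom(U,V_i)$ be subspaces. Suppose that every subspace $U'\subset U$ satisfies
\begin{equation}\label{E:king}
\frac{\dim U'}{\dim U}\leq\frac{\sum_i\dim(B_iU')}{\sum_i\dim V_i}.
\end{equation}
Then for some $a,b\geq1$ there are $b\times a$ matrices with entries in $B_1,\dots,B_m$ which
together define a bijection $U^{\oplus a}\to\bigoplus_iV_i^{\oplus b}$.
\end{thm}

The use of this theorem to kill the cohomology of a semistable bundle is modelled on
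\cite{AK}.

\begin{proof}[Proof of Proposition \ref{P:key}]
Put $W=\pi_*\OO(-d-1)$. We look for a faithful $E$ with $H^*(\Y,E\otimes W)=0$. This says
that $\pi^*E\otimes\OO(-d-1)$ has no cohomology on $\Pone$, that is,
$\pi^*E\cong\OO(d)^{\oplus r}$.

Let $\mu$ be the slope of $\pi^*W$, and let $\beta$ be the largest degree of a line
subbundle of $\pi^*W$. For large $n$, put $P=\pi_*\OO(n)$ and $U=H^0(\Y,P\otimes W)$. By the
projection formula, $H^1(\Y,P\otimes W)=0$ and $\dim U=q(\mu+n+1)$.

\vspace{0.05in}\noindent{\em Step 1.} We claim that, if $n$ is large, every subbundle
$W'\subset W$ of rank $r'>0$ satisfies
\begin{equation}\label{E:h0}
h^0(P\otimes W')\leq r'(\mu+n+1),
\end{equation}
and that in case of equality $H^0(P\otimes W')$ maps onto the fiber of $P\otimes W'$ at every
non-stacky point.

Write $\pi^*W'=\bigoplus\OO(b_i)$. Then $b_i\leq\beta$, and $\sum b_i\leq r'\mu$ by Lemma
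\ref{L:sun}. Also $h^0(P\otimes W')=\sum\max(b_i+n+1,0)$. If some $b_i<-n-1$, this sum is at
most $(r'-1)(\beta+n+1)$, which is less than $r'(\mu+n+1)$ for large $n$. Otherwise
\eqref{E:h0} is immediate, and equality forces $\sum b_i=r'\mu$. In that case all
$b_i\geq\mu-q(\beta-\mu)$, so $b_i+n\geq q-1$ for large $n$. Sections of $\OO(b_i+n)$ then
surject onto every subscheme of length $q$, in particular onto the fibers of $\pi$. This
proves the claim, and we fix such an $n$.

\vspace{0.05in}\noindent{\em Step 2.} Choose distinct non-stacky points $y_1,\dots,y_m$.
Let $V_i$ be the fiber of $W$ at $y_i$. Let $B_i$ consist of the maps $U\to V_i$ that evaluate
at $y_i$ and then contract with an element of the fiber of $P^\vee$. We verify
\eqref{E:king} for large $m$.

Given $U'\neq0$, let $W''$ be the image of $U'\otimes P^\vee\to W$. Let $W'$ be its saturation,
of rank $r'$. Then $U'\subset H^0(P\otimes W')$, so \eqref{E:h0} gives
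$\dim U'/\dim U\leq r'/q$. If equality holds, Step 1 shows that $\dim B_iU'=r'$ for all $i$,
and \eqref{E:king} follows. If not, then
$$\frac{\dim U'}{\dim U}\leq\frac{r'}q-\frac1{q\dim U}.$$
Now $\deg W''$ is bounded below, since $W''$ is a quotient of copies of $P^\vee$, and
$\deg W'$ is bounded above. So $W''$ and $W'$ differ at no more than $\nu$ non-stacky points,
with $\nu$ independent of $U'$. Hence $\sum\dim B_iU'\geq(m-\nu)r'$. This gives \eqref{E:king}
once $m\geq\nu q\dim U$.

\vspace{0.05in}\noindent{\em Step 3.} Theorem \ref{T:king} provides a map
$$\varphi\colon P^{\oplus a}\longrightarrow\bigoplus_i k(y_i)^{\oplus b}$$
such that $H^0(\varphi\otimes W)$ is bijective. In particular $\varphi$ is surjective. Let $E$
be its kernel. The long exact sequence and the vanishing of $H^1(P\otimes W)$ give
$H^0(E\otimes W)=H^1(E\otimes W)=0$. Near the stacky points $E=P^{\oplus a}$, so $E$ is
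faithful.
\end{proof}

\section{Uniformization: the general case}\label{S:general}

\begin{prop}\label{P:inf}
Suppose that $\X$ has split band and that $\Y$ has infinitesimal stabilizers. If
$C\neq\Pone$, or if $\X$ contains no teardrop, then $\X$ is uniformizable.
\end{prop}

\begin{proof}
Let $j$ be least such that $Z=\Y_j$ is a scheme, and put $\pi=\rho_j$. As before,
$W_0=\pi_*\OO_Z$ is faithful on $\Y$. By Lemma \ref{L:gerbe}($\mathbf{ii}$), we can choose a line
bundle $L_\lambda$ on $\X$ of each weight $\lambda\in D^\vee$.

\vspace{0.05in}\noindent{\em Case A: $C$ is affine.} The bundle $\pi^*(W_0\oplus W_0^\vee)$ on
the affine curve $Z$ has trivial determinant, so it is trivial. Hence $W_0\oplus W_0^\vee$ is
trivialized by $F^j$, and its structure group reduces to a Frobenius kernel. The group
$\Pic C$ is divisible, so after twisting we may assume that each $L_\lambda$ has finite order.
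Then $W_0\oplus W_0^\vee\oplus\bigoplus L_\lambda$ is faithful and essentially finite.

\vspace{0.05in}\noindent{\em Case B: $C=\Pone$.} By Corollary \ref{C:lift}, the first
alternative of Proposition \ref{P:key} does not occur. Lemma \ref{L:gerbe}($\mathbf{iii}$),
applied to $\X\times_\Y Z$, gives a representable morphism $\PP(d,d)\to\X$ over $\pi$. As there
is no teardrop, $d=1$. So $\pi$ lifts to $\X$, and $d_\lambda=p^j\deg L_\lambda$ is an integer.

Proposition \ref{P:key} gives a faithful bundle $E_\lambda$ on $\Y$ with
$\pi^*E_\lambda\cong\OO(-d_\lambda)^{\oplus r}$. Then $F^{j*}(L_\lambda\otimes E_\lambda)$ is a sum of
copies of a line bundle of degree zero. This line bundle has finite order, because
$C=\Pone$. By Lemma \ref{L:ef}, $L_\lambda\otimes E_\lambda$ is essentially finite. The sum over
all $\lambda$ is faithful.

\vspace{0.05in}\noindent{\em Case C: $C$ is proper of genus $g\geq1$.} We first show that, for
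every line bundle $L$ on $\X$, there is a nonzero bundle $S$ on $C$ with $L\otimes S$
essentially finite. The construction uses semi-homogeneous bundles, as in \cite{Mu}.

Write $-\deg L=a/b$ with $b\geq1$, and put $N=gb$. Embed $C$ in its Jacobian $J$, and let
$\Theta$ be the theta bundle, which has degree $g$ on $C$. The bundle $M=\Theta^{aN}$ is
invariant under translation by the group scheme $J[N]$. Hence $[N]^*[N]_*M$ is a sum of
copies of $M$, and $S=([N]_*M)|_C$ has slope $ag/N=a/b$.

The isogeny $[N]$ is a purely inseparable isogeny followed by an \'etale one. So $S$ becomes
a sum of copies of one line bundle after an \'etale cover and a power of $F$. Since
$\Pic^0C$ is divisible, we may twist $S$ so that $\det(L\otimes S)$ has finite order. After the
same operations, $L\otimes S$ is then a sum of copies of a line bundle of finite order. By
Lemma \ref{L:ef}, it is essentially finite.

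Now let $W=W_0\oplus\bigoplus L_\lambda$. This is a faithful bundle on $\X$, and it has a
filtration whose quotients $L_1,\dots,L_n$ are line bundles. Choose $S_i$ for $L_i$ as above.
Taking multiples, we may assume that all $S_i$ have the same rank $r$. Let $\Sigma\subset C$ be
a nonempty finite set containing the stacky points of $\Y$. Let $U\supset\Sigma$ be an open
set on which the $S_i$ are trivial.

Over the affine curve $U-\Sigma$, the stack $\X$ is a $D$-gerbe, so the filtration of $W$
splits there. We may therefore glue $W^{\oplus r}$ over $U$ to $\bigoplus L_i\otimes S_i$ over
$C-\Sigma$, compatibly with the filtrations. The result is faithful, and it is an iterated
extension of the bundles $L_i\otimes S_i$. It is essentially finite by Lemma
\ref{L:ef}($\mathbf{ii}$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unif}]
Suppose $\X=[P/\Gamma]$ with $P$ a scheme. A teardrop would lift to $P$, since $\PP(1,\ell)$ is
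simply connected by Theorem \ref{T:tame}. This contradicts representability. Moreover, a
component of $[P/\Gamma^0]$ is a finite \'etale cover of $\X$ with infinitesimal stabilizers.
Its orbifold gives a finite \'etale cover of $\YDM$, which is a scheme by Lemma \ref{L:stop}.

Conversely, suppose that $\X$ has no teardrop and that $\YDM$ has a finite \'etale cover by a
scheme. We may replace $\X$ by a finite \'etale cover. So we may assume that $\Y$ has
infinitesimal stabilizers and, by Lemma \ref{L:gerbe}($\mathbf{i}$), that the band is split.
Proposition \ref{P:inf} then applies.

Finally, suppose that no stabilizer has a $k$-point of order $p$, so that $\YDM$ is tame. If
$\YDM$ has no finite \'etale cover by a scheme, then by Lemma \ref{L:DM} it is $\Pone$ with
orders $m\neq n$. It is then covered by $\PP(m/\delta,n/\delta)\neq\Pone$, where
$\delta=\gcd(m,n)$. So $\Y$ contains a non-constant teardrop, and $\X$ contains a teardrop by
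Corollary \ref{C:lift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:root}]
By Lemma \ref{L:poles}($\mathbf{i}$), $\Y_j$ is the root stack with orders
$e_i/\gcd(e_i,p^j)$. Suppose that $C=\Pone$ and that this list is bad, say $(m,n)$. With
$\delta=\gcd(m,n)$, the stack $\PP(m/\delta,n/\delta)$ is a $\mu_\delta$-torsor over $\Y_j$. So $\Y$
contains a teardrop.

Conversely, suppose $\Y$ is not uniformizable. If $\YDM$ has no finite \'etale cover by a
scheme, Lemma \ref{L:DM} gives the conclusion. Otherwise $\Y$ has a Galois \'etale cover $\Y'$,
with group $\Lambda$, whose stabilizers are infinitesimal. It is not uniformizable either. By
Proposition \ref{P:inf} its coarse space is $\Pone$, and by Proposition \ref{P:key} with $d=0$
we have $\Y'_{j}\cong\PP(1,p)$ for some $j$.

The group $\Lambda$ fixes the stacky point of $\Y'_j$. So it is the group of components of a
stabilizer of $\Y_j$, and is cyclic of order prime to $p$. It acts faithfully on the coarse
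$\Pone$. Hence $\Y_j$ is $\Pone$ with orders $(p|\Lambda|,|\Lambda|)$, which is a bad list.
\end{proof}

\begin{cor}
Every orbifold whose stabilizers are unipotent group schemes is uniformizable.
\end{cor}

\begin{proof}
A unipotent group contains no $\mu_\ell$ with $\ell\geq2$, so there is no teardrop. The stabilizers
of $\YDM$ are $p$-groups, so Lemma \ref{L:DM}($\mathbf{i}$) applies.
\end{proof}

\begin{rem}\label{R:band}
Let $H$ be the Frobenius kernel of the line bundle $\OO(1)$, viewed as a group scheme over
$\Pone$, and let $\X=BH$. A $\Gamma$-torsor on $\X$ is trivial along the canonical section, so it
comes from a homomorphism $H\to\Gamma\times\Pone$. This vanishes on Lie algebras, because there
is no nonzero map $\OO(1)\to\OO$. As $H$ has height one, the homomorphism is trivial. So $\X$ is
simply connected and not uniformizable. Yet $\Y=\Pone$, and $\X$ contains no teardrop. Thus
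Theorems \ref{T:sc} and \ref{T:unif} both fail without the hypothesis on the band.
\end{rem}

\end{document}
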